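\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Relations of any length between special elliptic isometries\\ and their classification up to bendings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, for every $n$, the special elliptic $n$-gons of the complex hyperbolic plane up to bendings, solving a problem of Franco and Grossi. Away from a locus of real configurations, one integer is a complete invariant. This holds for decompositions of an arbitrary isometry of a Hermitian space of arbitrary signature. The same integer labels the components of the irreducible part of the corresponding relative character varieties.
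\end{abstract}

\section{Introduction}

A relation of length $n$ between isometries is a representation of the fundamental group of a sphere with $n$ punctures. Once the conjugacy classes of the isometries are fixed, the relations make up a relative character variety, and this is where one looks for the side pairings of a fundamental polyhedron. It is therefore useful to know whether all these relations can be produced from a single one by elementary modifications.

In the complex hyperbolic plane, the simplest isometries are the {\it special elliptic\/} ones: the rotations $R_\alpha^p$ with a negative or positive centre $p$ and a parameter $\alpha$. The elementary modification is the {\it bending,} which conjugates two neighbouring factors by an isometry commuting with their product. Anan'in \cite{An} used bendings to connect decompositions into three involutions, as well as relations between five involutions. Involutions of the Poincar\'e disc are treated in \cite{ABG} and \cite{Fr}. For arbitrary parameters, Franco and Grossi \cite{FG} classified the generic relations of length at most $4$. They then asked whether two {\it $n$-gons\/} $R_{\alpha_n}^{p_n}\ldots R_{\alpha_1}^{p_1}=\delta$ with the same parameters, signs of centres, and cube root of unity $\delta$ are connected by bendings. They asked the same about bendings combined with {\it $f$-bendings,} which also move the parameters. Their Theorems 7.3 and 7.5 give affirmative answers when $n=5$, at most one centre is positive, and the product of some two neighbours is loxodromic.

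We answer both questions for all $n$. Two obstructions appear. The first is an integer, the {\it index,} read off from a Hermitian form on the space of linear dependencies between the centres (Definition~\ref{d:index}). The second is that bendings preserve the property of being {\it real\/} (Definition \ref{d:real}). Our main result, Theorem \ref{t:main}, says that nothing else intervenes for nonreal decompositions:

\smallskip
{\it Take two nonreal decompositions of an isometry of a Hermitian space of any signature, with the same parameters and signs, whose centres span the space and whose neighbouring centres are nonorthogonal. They are connected by bendings, up to conjugation, iff they have the same index. No conjugation is needed if the length exceeds the dimension by at least $2$.}
\smallskip

For $n$-gons, we list the indices that occur (Proposition \ref{p:indices}) and settle the real case under the sign condition of \cite{FG} (Theorem \ref{t:ngons}). Real $n$-gons are either relations between half-turns of a real plane or members of an exceptional family of hexagons. It turns out that \cite[Theorem 7.3]{FG} holds without its hypotheses on signs and on loxodromic products, while the first question has a negative answer for every $n\geqslant6$ (Corollary \ref{c:counter}). The second question is answered in Theorem \ref{t:fbend}; here the loxodromic hypothesis of \cite{FG} cannot be dropped. We also classify decompositions of any length modulo length $4$ relations (Proposition \ref{p:length4}). For general signatures and signs, we do not count the classes of real decompositions.

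On the way, we prove that the index labels the connected components of the space of irreducible decompositions (Theorem \ref{t:components}). For $\PU(1,1)$, components are classified by the Euler number \cite{JN}, \cite{Go}, \cite{Mo}; compact components in higher signature are constructed in \cite{TT}. The index is a signature in the spirit of \cite{Me}.

Our method is to view decompositions as triangular bases of one sesquilinear form. For linearly independent centres, this is the classical form of Wall \cite{Wa} (see also \cite{MP}). The possible arguments of the diagonal entries in such bases were studied, as arguments of eigenvalues, by Horn and Steinberg \cite{HS} and by Furtado and Johnson \cite{FJ1}, \cite{FJ2}. The existence criteria in Theorem \ref{t:connected} are variants of their results; what we need in addition is connectedness. The alternating form in Lemma \ref{l:real} is suggested by Bondal's symplectic geometry of triangular forms \cite{Bo}.

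\section{Hermitian geometry and frames}\label{s:frames}

Let $V$ be a complex linear space of dimension $m\geqslant2$ with a nondegenerate Hermitian form $\langle-,-\rangle$ of signature $(m_+,m_-)$. The complex hyperbolic plane corresponds to signature $(2,1)$. Points of $\mathbb PV$ and their representatives are denoted alike, and $\sigma p$ is the sign of $\langle p,p\rangle$. Given a nonisotropic $p$ and a unit number $\alpha$ with $\alpha^m\ne1$, the special elliptic isometry $R_\alpha^p\in\SU(V)$ is
$$R_\alpha^p:x\mapsto(\alpha^{1-m}-\alpha)\frac{\langle x,p\rangle}{\langle p,p\rangle}p+\alpha x.$$

Sesquilinear forms are linear in the first argument. For such a form $\chi$, put $\chi^*(x,y):=\overline{\chi(y,x)}$. The forms $\real\chi:=(\chi+\chi^*)/2$ and $\imag\chi:=(\chi-\chi^*)/2i$ are Hermitian, and the forms $\real(c\chi)$, $c\in\mathbb C^*$, constitute the {\it pencil\/} of $\chi$. Vectors $x,y$ are {\it orthogonal\/} if $\chi(x,y)=\chi(y,x)=0$. For nondegenerate $\chi$, the {\it cosquare\/} $S$, defined by $\chi(Sx,y)=\chi^*(x,y)$, is an automorphism of $\chi$.

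Consider a decomposition $F=R_{\alpha_n}^{p_n}\ldots R_{\alpha_1}^{p_1}$. Write $\lambda_j:=\alpha_j^{-m}$, $r_j:=\alpha_j^{-1}R_{\alpha_j}^{p_j}$, and $f:=r_n\ldots r_1=F/\prod\alpha_j$. Let $E$ have basis $e_1,\dots,e_n$ and let $\pi:E\to V$ send $e_j$ to $p_j$. Define a nondegenerate form $\chi$ on $E$ by its Gram matrix $T_{ij}=\chi(e_i,e_j)$:
\begin{equation}\label{e:T}
T_{ij}:=\langle p_i,p_j\rangle\ \ (i<j),\qquad T_{jj}:=\frac{\langle p_j,p_j\rangle}{1-\lambda_j},\qquad T_{ij}:=0\ \ (i>j).
\end{equation}
Define $\iota:V\to E$ by $\chi(\iota x,y)=\langle x,\pi y\rangle$. Then
\begin{equation}\label{e:wall}
\chi+\chi^*=\langle\pi-,\pi-\rangle,\qquad f=1-\pi\iota,\qquad f\pi=-\pi S.
\end{equation}
The first equality is immediate. Since $r_jx=x-\langle x,p_j\rangle T_{jj}^{-1}p_j$, we have $fx=x-\sum c_jp_j$ with $\sum_{i\leqslant j}c_iT_{ij}=\langle x,p_j\rangle$, which is the second. The third follows from $\iota\pi=1+S$.

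\begin{defi}
Let $\chi$ be any nondegenerate sesquilinear form on an $n$-dimensional space $E$. A {\it frame\/} is a basis $e_1,\dots,e_n$, each vector taken up to a scalar, whose Gram matrix $T$ is upper triangular. Its {\it phases\/} are $u_j:=T_{jj}/|T_{jj}|$. We write $E_j:=\mathbb Ce_1+\dots+\mathbb Ce_j$ and $L_j:=\mathbb Ce_j+\mathbb Ce_{j+1}$.
\end{defi}

Frames correspond to the flags $(E_j)$ of nondegenerate subspaces, so they form an open subset of the flag manifold. Clearly, $\prod u_j=\det\chi/|\det\chi|$. If $(E,\chi,\pi)$ comes from a decomposition, any frame with all $\real u_j\ne0$ satisfies \eqref{e:T} for
\begin{equation}\label{e:phases}
p_j:=\pi e_j,\qquad\lambda_j:=-\overline u_j/u_j,\qquad\sigma p_j=\operatorname{sign}\real u_j.
\end{equation}
By \eqref{e:wall}, it yields the same $f$. In particular, the frames with the original phases give decompositions of $F$ with the original parameters and signs.

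\begin{defi}\label{d:index}
A decomposition is {\it spanning\/} if its centres span $V$. Its {\it index\/} is the number of negative squares of $\imag\chi$ on $K:=\ker\pi$.
\end{defi}

\begin{lemma}\label{l:index}
Two spanning decompositions with the same length and the same $f$ have equal indices iff they are given by frames of a single triple $(E,\chi,\pi)$. The index is locally constant on such decompositions.
\end{lemma}

\begin{proof}
The map $\iota$ is injective and $\iota V$ is the orthogonal of $K$. So the radical of $\chi|_K=i\imag\chi|_K$ is $K_0:=\iota\ker(1-f)$. Its dimension depends only on $f$, whence local constancy.

Write $K=K_0\oplus K_1$ and split $E=K_1\oplus E'$ orthogonally. The form on $K_1$ is determined by $n$, $f$, and the index. Choose a complement $C$ to $(1-f)V$ in $V$ and a linear section $s:C\to E'$ of $\pi$. Then $E'=\iota V\oplus sC$. By \eqref{e:wall} and the definition of $\iota$, both $\pi$ and $\chi$ on $E'$ are determined by $f$, except for $\imag\chi$ on $sC$. Adding $\iota\varphi$ to $s$, where $\varphi:C\to\ker(1-f)$, adds $\langle\varphi c,c'\rangle-\langle c,\varphi c'\rangle$ to $\chi(sc,sc')$. As $\ker(1-f)$ and $C$ are dually paired, we can make $\imag\chi$ vanish on $sC$. Thus the triple is determined up to isomorphism.
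\end{proof}

\begin{defi}\label{d:real}
A frame is a {\it chain\/} if all $T_{j,j+1}\ne0$. It is {\it linked\/} if no $e_j$, $j\geqslant2$, is orthogonal to $E_{j-1}$. It is {\it real\/} if, for suitable representatives, $T$ is a complex multiple of a real matrix. We use the same words for spanning decompositions. So a decomposition is real iff all the $\lambda_j$ are equal and there are representatives with $(1-\lambda_1)\langle p_i,p_j\rangle\in\mathbb R$ for all $i<j$.
\end{defi}

Let $Y_u$ be the set of linked frames with phases $u=(u_1,\dots,u_n)$. A nondegenerate hyperplane $H\subset E$ corresponds to the point $e$ with $\chi(e,H)=0$. Let $\mathcal H$ be the set of those $H$ for which $e$ has phase $u_n$ and is not orthogonal to $H$. The latter condition says that $e\notin\ker\imag(\overline u_n\chi)$, that is, the phase of $e$ has nonzero differential. Hence $\mathcal H$ is a smooth real hypersurface. Since the frames with $E_{n-1}=H$ are the frames of $H$, induction on $n$ gives the following.

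\begin{lemma}\label{l:subm}
At a linked frame, the phase map is a submersion into the torus $\prod u_j=\det\chi/|\det\chi|$. Consequently, $Y_u$ is a manifold of dimension $(n-1)^2$ and the map $Y_u\to\mathcal H$ given by $E_{n-1}$ is a submersion.
\end{lemma}

\section{Relations of length $4$ as changes of frame}\label{s:four}

A {\it move\/} changes a frame inside some $L_j$. It keeps the product $g:=r_{j+1}r_j$. Conversely, let $p_j\ne p_{j+1}$ and identify $L_j$ with $\pi L_j$. By \eqref{e:wall}, applied to the pair, $L_j=(1-g)V$ and $\chi\big((1-g)x,y\big)=\langle x,y\rangle$ for $y\in L_j$. So every other way of writing $g$ as such a product comes from a move. In other words, moves of distinct centres are exactly the relations
\begin{equation}\label{e:four}
R_{\alpha_{j+1}}^{p_{j+1}}R_{\alpha_j}^{p_j}=R_{\beta_{j+1}}^{q_{j+1}}R_{\beta_j}^{q_j},\qquad\alpha_j\alpha_{j+1}=\beta_j\beta_{j+1},\quad p_j\ne p_{j+1}.
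\end{equation}
These are called nonorthogonal in \cite{FG}.

\begin{prop}\label{p:length4}
Two spanning decompositions of $F$ of the same length, both with distinct neighbouring centres, are connected by relations \eqref{e:four} iff they have the same product of parameters and the same index.
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, Lemma \ref{l:index} places both decompositions in the set $U$ of frames of one triple whose centres are nonisotropic, with neighbours distinct. This set is real Zariski open in the flag manifold. Fix $x\in U$ and a reduced word for the longest permutation. The sequences of flags that start at $x$ and change one subspace at a time, as prescribed by the word, form a connected algebraic manifold (a Bott--Samelson variety). It maps onto the flag manifold. The sequences lying in $U$ form a Zariski open subset containing the constant one. Their endpoints therefore form a dense semialgebraic set, and two such sets meet. This connects the frames. The resulting parameters are the desired ones up to $m$-th roots of unity with product $1$, which we remove by relations \eqref{e:four} with unchanged centres.
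\end{proof}

\begin{defi}
Let $p_j,p_{j+1}$ be distinct and nonorthogonal. A {\it bending\/} replaces them by $Cp_j,Cp_{j+1}$, where $C\in\SU(V)$ commutes with $R_{\alpha_{j+1}}^{p_{j+1}}R_{\alpha_j}^{p_j}$.
\end{defi}

Let $S_j$ be $u_ju_{j+1}$ times the cosquare of $\chi|_{L_j}$. It is an automorphism of $\chi|_{L_j}$ of determinant $1$, so $S_j-S_j^{-1}=2S_j-\tr S_j$ is an infinitesimal automorphism. Applying $\exp s(S_j-S_j^{-1})$ to $e_j,e_{j+1}$ defines a complete analytic flow $B_j^s$ on frames. It preserves phases, realness, and linkedness, and it does not change when $\chi$ is multiplied by a constant. It is stationary iff $e_j$ is an eigenvector of $S_j$, that is, iff $T_{j,j+1}=0$.

If $T_{j,j+1}\ne0$, the form $\imag(\overline u_j\chi)$ has signature $(1,1)$ on $L_j$. The frames of $L_j$ with phases $u_j,u_{j+1}$ correspond to the points of its null circle where $\real(\overline u_j\chi)>0$. This is an arc or the whole circle and contains no stationary point, so it is one orbit of $B_j$. Hence every bending is some $B_j^s$. Conversely, if $p_j\ne p_{j+1}$, an automorphism of $\chi|_{L_j}$ extends to an isometry of $V$ by Witt's theorem, and the extension commutes with $g$ because moves keep $g$. If $p_j=p_{j+1}$, the flow does not change the decomposition. From now on, we also call the maps $B_j^s$ bendings.

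\begin{lemma}\label{l:chain}
Arbitrarily small bendings turn a linked frame into one with $T_{ij}\ne0$ for all $i<j$.
\end{lemma}

\begin{proof}
By induction, we may assume this for $j<n$. If $e_n$ is not orthogonal to $L_i$, where $i<n-1$, then it is orthogonal to neither $e_i$ nor $e_{i+1}$ after a small nontrivial $B_i^s$. Repeat.
\end{proof}

We also need the move $(e_j,e_{j+1})\mapsto(e_{j+1},\,e_j-T_{j,j+1}T_{j+1,j+1}^{-1}e_{j+1})$, called a {\it change of orientation\/} in \cite{FG}. It replaces $p_j,p_{j+1}$ by $p_{j+1},r_{j+1}p_j$, interchanges two phases, and preserves realness.

\section{Relative character varieties}\label{s:connected}

Put $k_\tau:=\imag(e^{-i\tau}\chi)$. We call $\chi$ {\it indefinite\/} if every $k_\tau$ takes both signs. Otherwise, after multiplication by a unit constant, $\chi$ is {\it accretive\/}: $\real\chi\geqslant0$. By \cite[Theorem 5]{FJ2}, a nondegenerate accretive form is an orthogonal sum of one-dimensional forms $e^{i\nu}$, $|\nu|\leqslant\pi/2$, and of copies of $J:=\left[\begin{smallmatrix}0&i\\i&1\end{smallmatrix}\right]$. Its {\it angles\/} $\mu_1\geqslant\dots\geqslant\mu_n$ are the numbers $\nu$ together with a pair $\pm\pi/2$ for each $J$. We have $\arg\det\chi\equiv\sum\mu_j$ and
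\begin{equation}\label{e:det}
\det(\imag\chi-z\real\chi)=\mathrm{const}\cdot\prod(\sin\mu_j-z\cos\mu_j).
\end{equation}
For $|\tau|<\pi/2$, the number of angles greater than $\tau$ is the number of positive squares of $k_\tau$. So the angles depend continuously on the accretive form, and the angles $\mu'$ of a nondegenerate hyperplane interlace them: $\mu_j\geqslant\mu'_j\geqslant\mu_{j+1}$.

We write $\theta\prec\mu$ for {\it strict\/} majorization: $\sum\theta_j=\sum\mu_j$ and, for $0<l<n$, any $l$ of the $\theta_j$ have sum less than $\mu_1+\dots+\mu_l$.

\begin{thm}\label{t:connected}
For every nondegenerate $\chi$ and every $u$, the manifold $Y_u$ is connected or empty.

{\rm(i)} If $\chi$ is accretive and $\real\chi\ne0$, then $Y_u\ne\varnothing$ iff $u_j=e^{i\theta_j}$ with $\theta\prec\mu$.

{\rm(ii)} If $\chi$ is indefinite, then $Y_u\ne\varnothing$ iff $\prod u_j=\det\chi/|\det\chi|$.
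\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Assume that $\prod u_j=\det\chi/|\det\chi|$. Assume also that $\chi$ is not a multiple of a Hermitian form, as otherwise there are no linked frames. Call $H\in\mathcal H$ {\it admissible\/} if it has a linked frame with phases $u_1,\dots,u_{n-1}$. By Lemma \ref{l:subm} and induction, the set $\mathcal A$ of admissible hyperplanes is open in $\mathcal H$, and $Y_u\to\mathcal A$ is an open surjection with connected fibres. So it suffices to study $\mathcal A$. Note that a proper complex subspace of $\mathbb PE^*$ meets the real hypersurface $\mathcal H$ in a nowhere dense set.

\smallskip
Case 1: $\chi$ is accretive. For any frame, the angles of $E_1,\dots,E_n$ form an interlacing pattern with top row $\mu$. The successive differences $\theta_j\in[-\pi/2,\pi/2]$ of its row sums satisfy $u_j=e^{i\theta_j}$. By the Schur--Horn theorem, this linear map sends the polytope of all interlacing patterns with top row $\mu$ onto the convex hull of the permutations of $\mu$. Together with Lemma \ref{l:subm}, this gives $\theta\prec\mu$ for linked frames.

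Conversely, let $\theta\prec\mu$; in particular, $\mu$ is not constant. Put $\theta':=(\theta_1,\dots,\theta_{n-1})$ and let $\mathcal B$ be the relative interior of the box of all $\mu'$ interlacing $\mu$. Linear maps send relative interiors onto relative interiors, so $\theta$ comes from a relatively interior pattern. Its second row $\mu'$ lies in $\mathcal B$, hence is nonconstant if $n\geqslant3$. The lower rows form a relatively interior pattern under $\mu'$. Thus
\begin{equation}\label{e:row}
\theta'\prec\mu'\quad\text{for some }\mu'\in\mathcal B.
\end{equation}

Let $\nu_1>\dots>\nu_d$ be the distinct angles other than $\pm\pi/2$. Write $H=\ker\xi$. Let $\xi_l$ and $\xi_\pm$ be the components of $\xi$ on the summands $e^{i\nu_l}$ and $\pm i$. Let $\xi',\xi''$ be its components on the first and on the second basis vectors of the summands $J$. The value on $\xi$ of the form dual to $\imag\chi-z\real\chi$ is
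$$\phi(z)=\sum_l\frac{|\xi_l|^2}{\tan\nu_l-z}+a_0+a_1z,\qquad a_0:=|\xi_+|^2-|\xi_-|^2+2\real(\xi'\cdot\overline{\xi''}),\quad a_1:=|\xi'|^2.$$
Up to a constant, the determinant \eqref{e:det} for $H$ is $\phi$ times the one for $E$.

Call $\xi$ {\it generic\/} if all $\xi_l\ne0$, if $\xi'\ne0$ when $J$ occurs, and if $\xi$ is nonzero on $\ker\real\chi$ when this kernel is nonzero. For generic $\xi$, the $|\xi_l|^2$ are arbitrary positive numbers. When $J$ occurs, $a_0\in\mathbb R$ and $a_1>0$ are arbitrary. When it does not, $a_1=0$ and $a_0$ is zero, any positive number, any negative number, or any real number, according as $\mu$ contains neither of $\pm\pi/2$, only $\pi/2$, only $-\pi/2$, or both. We call this last case {\it exceptional.} In all cases, the map from generic $\xi$ to $\phi$ has a continuous section and connected fibres, as the above formulae show.

The function $\phi$ increases between its poles. Outside the exceptional case, $\phi(\tan\tau)$ has exactly one zero in each gap between consecutive distinct angles. By partial fractions, these zeros are arbitrary and determine $\phi$ continuously, up to a positive factor. So the functions $\phi$, modulo scale, are parameterized by the angles $\mu'\in\mathcal B$ of $H$. In the exceptional case the same holds, except that the two outer gaps share a single zero $\pi/2+y\in(\nu_1,\nu_d+\pi)$. The two corresponding entries of $\mu'$ are then
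\begin{equation}\label{e:y}
\pi/2+\min(y,0)\quad\text{and}\quad-\pi/2+\max(y,0).
\end{equation}

Let $\xi$ be generic. Then $\real\chi|_H\ne0$. If $\theta'\prec\mu'$, the point $e$ corresponding to $H$ has phase $u_n$. It is not orthogonal to $H$, since otherwise $\xi$ would be supported on the summands $e^{i\theta_n}$. By induction, $H$ is admissible iff $\theta'\prec\mu'$. This is a convex condition on the zeros of $\phi$, because $\sum\mu'_j$ is affine in them and the sums $\mu'_1+\dots+\mu'_l$ are concave. It can be satisfied by \eqref{e:row}. (In the exceptional case, move the two outer entries apart by equal amounts until they have the form \eqref{e:y}; this keeps $\theta'\prec\mu'$.) So the generic admissible hyperplanes form a nonempty connected set, which is dense in $\mathcal A$.

\smallskip
Case 2: $\chi$ is indefinite. The cone of values $\chi(e,e)$ is convex (Toeplitz--Hausdorff) and lies in no half-plane, so it contains $u_n$. Smooth points are dense in the null cone of the indefinite form $\imag(\overline u_n\chi)$. Hence $\mathcal H\ne\varnothing$. For $n=2$, the set $Y_u$ is one orbit of $B_1$. Let $n\geqslant3$.

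Call $H\in\mathcal H$ {\it regular\/} if it contains none of the finitely many nonzero subspaces $\ker k_\tau$. Regular hyperplanes are open and dense in $\mathcal H$, and a degenerate $k_\tau$ takes both signs on each of them. By induction, the $H\in\mathcal H$ with indefinite $\chi|_H$ are admissible. It is therefore enough to prove two claims.

\smallskip
(a) Every regular $H$ is joined in $\mathcal H$ to a regular indefinite one, by a path that lies in $\mathcal A$ if $H$ does.

(b) Two regular indefinite hyperplanes are joined in $\mathcal H$ through indefinite ones.
\smallskip

Multiply $\chi$ and $u$ by a unit constant so that $[-,-]:=\real\chi$ is nondegenerate. Write $\imag\chi=[A-,-]$ and let $g\in\mathbb R[z]$ be the minimal polynomial of $A$, of degree $d\geqslant2$. For $\xi,\eta\in E$, define polynomials of degree less than $d$ by
$$Q_{\xi,\eta}(z):=g(z)\big[(A-z)^{-1}\xi,\eta\big],\qquad Q_\xi:=Q_{\xi,\xi}.$$
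A bar over a polynomial conjugates its coefficients. Then $Q_{\eta,\xi}=\overline{Q_{\xi,\eta}}$ and $Q_{P(A)\xi,\eta}\equiv PQ_{\xi,\eta}\pmod g$ for any polynomial $P$. Represent $H$ as $\ker[-,\xi]$. The corresponding point is $e=(1+iA)^{-1}\xi$, and $\chi(e,e)=iQ_\xi(-i)/g(-i)$. Up to a constant, the determinant of $\imag\chi-z\real\chi$ on $H$ is $Q_\xi/g$ times the one on $E$.

If $e$ is orthogonal to $H$, then $\xi\in\ker(A-\zeta)$ for a real eigenvalue $\zeta$, and conversely. Also, $H$ contains $\ker(A-\zeta)$ iff $\xi\in(A-\zeta)E$. Both conditions are invariant under the invertible operators $P(A)$. Each implies that a nonzero real polynomial in $A$ of degree less than $d$ kills $\xi$.

Proof of (a). Suppose $\chi|_H$ is not indefinite. Choose the unit constant so that $\chi|_H$ is accretive with angles satisfying $\mu'_{n-1}=-\mu'_1$. For $\mu'_1\leqslant\tau\leqslant\pi-\mu'_1$, the form $k_\tau$ is semidefinite on $H$, hence nondegenerate on $E$. In particular, $\real\chi$ is nondegenerate and $g$ has no real roots with $|z|\geqslant\tan\mu'_1$. As $n\geqslant3$, a nondegenerate Hermitian form cannot vanish on a hyperplane; so $\mu'_1>0$.

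Put $D_\rho:=1-\rho z^2$ and $\rho_0:=\cot^2\mu'_1$. By \eqref{e:det}, $D_{\rho_0}$ divides $Q_\xi$, and $\deg Q_\xi\leqslant d-3$ if $\rho_0=0$. For small $\varepsilon>0$ and $-\varepsilon\leqslant\rho\leqslant\rho_0$, the polynomial $D_\rho$ is a unit of $\mathbb R[z]/(g)$. Choose there a continuous square root $P_\rho$ of $D_\rho/D_{\rho_0}$ with $P_{\rho_0}=1$. The vectors $\xi_\rho:=P_\rho(A)\xi$ satisfy
$$Q_{\xi_\rho}=Q_\xi D_\rho/D_{\rho_0}.$$
Since $D_\rho(-i)>0$, they define regular hyperplanes $H_\rho\in\mathcal H$.

For $0<\rho\leqslant\rho_0$, the determinant on $H_\rho$ has degree $n-1$, so $\real\chi$ stays positive definite on $H_\rho$. By continuity, $H_0$ is accretive. As $\rho$ decreases to $0$, the two extreme angles move apart symmetrically and the others do not change. By (i) for $n-1$, admissibility is preserved. For $\rho<0$, the determinant has nonreal roots, so $H_\rho$ is indefinite by \eqref{e:det}.

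Proof of (b). Let $\xi,\eta$ represent the hyperplanes. For each root $\zeta$ of $g$, the sesquilinear form $Q_{\xi,\eta}(\zeta)$ is not identically zero. So, after a small perturbation in $\mathcal H$, the polynomial $R:=Q_{\xi,\eta}$ is a unit modulo $g$. The group of elements $P\in\mathbb C[z]/(g)$ with $P\overline P=1$ is connected, as one sees on the local factors, and it acts on $E$ by automorphisms of $\chi$. Being abelian, it contains a square root $P$ of $-\overline R/R$. Moving $\xi$ to $P(A)\xi$ within this group, we arrange that $R+\overline R=0$. Then $\xi_s:=\xi\cos s+\eta\sin s$ satisfies
\begin{equation}\label{e:convex}
Q_{\xi_s}=Q_\xi\cos^2s+Q_\eta\sin^2s.
\end{equation}
In particular, the corresponding $e$ has phase $u_n$. Let $0<s<\pi/2$. If a real polynomial $P$ kills $\xi_s$, then $P(R\cos s+Q_\eta\sin s)\equiv0$. Taking imaginary parts gives $PR\equiv0$, so $g$ divides $P$. Thus $\xi_s$ defines a regular hyperplane $H_s\in\mathcal H$.

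It remains to see that each nondegenerate $k_\tau$ takes both signs on $H_s$. This is automatic unless $\pm k_\tau$ has signature $(n-1,1)$. In that case it means $\pm[(A\cos\tau-\sin\tau)^{-1}\xi_s,\xi_s]>0$. This inequality is linear in $Q_{\xi_s}$, so it follows from \eqref{e:convex}.
\end{proof}

A decomposition is {\it irreducible\/} if its factors have no common proper nonzero invariant subspace. A subspace is $r_j$-invariant iff it contains $p_j$ or is orthogonal to $p_j$. So irreducibility means that the decomposition is spanning and its centres do not split into two mutually orthogonal nonempty sets.

\begin{thm}\label{t:components}
Fix $F\in\SU(V)$, the parameters, and the signs. Two irreducible decompositions of $F$ lie in the same connected component of the space of irreducible decompositions iff their indices are equal. The same holds modulo conjugation, that is, in the irreducible part of the relative character variety.
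\end{thm}

\begin{proof}
By Lemma \ref{l:index}, we must show that the irreducible frames with phases $u$ form a connected set. Call {\it principal\/} its component containing $Y_u$. Changes of orientation are homeomorphisms between these sets for permuted $u$. They send a frame with all $T_{ij}\ne0$, $i<j$, to a linked frame. By Lemma \ref{l:chain} and Theorem \ref{t:connected}, they match the principal components. (By that theorem, the nonemptiness of $Y_u$ does not depend on the order of the phases.)

Now take an irreducible frame with $e_1,\dots,e_j$ linked and $j<n$. Some $e_l$, $l>j$, is not orthogonal to $E_j$, and changes of orientation bring it to position $j+1$ without affecting $E_j$. Repeating this, we reach a linked frame. Hence the original frame lies in the principal component.
\end{proof}

\section{Decompositions of any length and bendings}\label{s:orbits}

By the orbit theorem \cite{Na}, \cite{Su}, the orbits of the group generated by the flows $B_j$ are connected immersed analytic submanifolds. Their tangent spaces are spanned by the iterated brackets of the generating fields, and small bendings of a point cover a neighbourhood of it in its orbit.

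We call a chain {\it flexible\/} if its orbit is open in $Y_u$. This is an open condition on its Gram matrix. Chains of length $2$ are flexible. A segment $e_i,\dots,e_j$ of a chain is regarded as a chain of its own span. Reversing a frame and replacing $\chi$ by $\chi^*$ preserves orbits, so each statement below has a mirror version.

\begin{lemma}\label{l:extend}
Let $n\geqslant3$. Suppose that the chain $e_1,\dots,e_n$ is not flexible but $e_1,\dots,e_{n-1}$ is. Then $n=3$ and the point of $L_1$ orthogonal to $e_3$ is isotropic for $\imag(\overline u_2\chi)$.
\end{lemma}

\begin{proof}
On $H:=E_{n-1}$, consider $\ell:=\chi(-,e_n)$ and the form $k:=\imag(\overline u_{n-1}\chi)|_H$, which takes both signs. Identify velocities of $e_n\in\mathbb PE$ with vectors $y\in H$. Then $\mathcal H$ has tangent space $\imag\big(\overline u_n\ell(y)\big)=0$. By hypothesis, the tangent space to the orbit projects onto a proper subspace $D$ of it. So $\real(\overline u_n\psi)$ vanishes on $D$ for some $\psi\in H^*\setminus i\mathbb R\ell$.

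The bendings $B_1,\dots,B_{n-2}$ fix $e_n$, so they do not change $D$. They move $e:=e_{n-1}$ over an open piece of the smooth part of the null cone of $k$. The velocity of $B_{n-1}$ is a nonzero real multiple of $u_n\overline{\ell(e)}e$. Hence the nonzero Hermitian form $\real(\psi\overline\ell)$ vanishes on this piece and is therefore a real multiple of $k$. In particular, $k$ vanishes on $\ker\ell$, which gives the last assertion once $n=3$.

Subtracting an imaginary multiple of $\ell$, we assume $\psi(e_{n-1})=0$. Then $\ker k=\ker\psi\cap\ker\ell$ has dimension $n-3$, and so does $U:=E_{n-2}\cap\ker\psi$. Extend $\psi$ to $E$ by $\psi(e_n)=0$; it now vanishes on $L:=L_{n-1}$. A tangent vector to the orbit gives a velocity $\Phi\in\mathrm{Hom}(L,E/L)$ of $L$, and
\begin{equation}\label{e:Phi}
\real\big(\overline u_n\psi(\Phi e_n)\big)=0.
\end{equation}
The bending $B_{n-1}^s$ does not change $L$. So the same velocities $\Phi$ occur at the bent frame $e_1,\dots,e_{n-2},e'_{n-1},e'_n$. For small $s\ne0$, we have $e_n=ae'_{n-1}+a'e'_n$ with $a\ne0$, and the first $n-1$ vectors still form a flexible chain. Keeping $e'_n$ fixed, we can thus give $e'_{n-1}$ any velocity $y\in E_{n-2}$ with $\chi(y,e'_{n-1})=0$. By \eqref{e:Phi}, $\psi$ vanishes on this complex subspace, which must then be $U$.

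As $s$ varies, the vectors $e'_{n-1}$ span $L$. So $\ell(U)=0$, that is, $\ker k=U\subset E_{n-2}$. The same reasoning applies to all nearby frames of $H$ with the same phases. Their hyperplanes $E_{n-2}$ fill a piece of a real hypersurface in $\mathbb PH^*$, so they have no common nonzero vector. Hence $\ker k=0$ and $n=3$.
\end{proof}

\begin{prop}\label{p:flexible}
If a chain is not flexible, then either it is real or the pencil of $\chi$ contains a form of rank $1$.
\end{prop}

\begin{proof}
By Lemma \ref{l:extend} and its mirror version, a flexible segment of length $3$ would make the whole chain flexible. So no chain in the orbit has such a segment. Normalize $T_{jj}=u_j$. The point of $L_1$ orthogonal to $e_3$ is $T_{23}e_1-T_{13}e_2$. Lemma \ref{l:extend} and its mirror version give
\begin{equation}\label{e:triple}
\imag\big(\overline u_2T_{12}T_{23}\overline{T_{13}}\big)=|T_{23}|^2\imag(\overline u_2u_1)=|T_{12}|^2\imag(\overline u_2u_3).
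\end{equation}
The same holds for any three consecutive vectors of any chain in the orbit. Therefore the ratios $u_{j+1}/u_j$ are either all real or all nonreal.

Case 1: the ratios are real. We may assume $u_j=\pm1$ and take representatives with real $T_{j,j+1}$. We show by induction on $j-i$ that $T_{ij}$ is real for all chains in the orbit. For $j-i=2$, this is \eqref{e:triple}. For $j-i>2$, a small $B_{j-1}^s$ acts by a real matrix, keeps the normalization, and replaces $T_{i,j-1}$ by $aT_{i,j-1}+a'T_{ij}$ with $a,a'\in\mathbb R$ and $a'\ne0$. So $T_{ij}$ is real.

Case 2: the ratios are nonreal. By \eqref{e:triple}, the ratios of the numbers $|T_{j,j+1}|$ are fixed. Each bending keeps one of these numbers, so small bendings keep all of them.

Put $\ell:=\chi(-,e_{j+2})$ and $k:=\imag(\overline u_{j+1}\chi)$ on $L_j$. Applying $B_j$, we see that $|\ell|^2-|T_{j+1,j+2}|^2\real(\overline u_{j+1}\chi)$ vanishes on an arc of the null circle of $k$, so it is a multiple of $k$. Hence some form $h_j$ of the pencil restricts to $|\ell|^2$ on $L_j$. Let $v_j$ span $\ker\ell$. By Lemma \ref{l:extend}, $k(v_j,v_j)=0$. It follows that $\chi(v_j,v_j)=0$ and that $\det(h_j+sk)=s^2\det k$ on $L_j$. So, up to scale, $h_j$ is the only form of the pencil that is degenerate on $L_j$. Thus $h_j$ and $v_j$ depend only on $L_j$. The mirror argument defines them for $j=n-1$ as well and shows that $v_j$ is orthogonal to $e_{j-1}$ when $j>1$.

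All this holds for every chain in the orbit. Applying $B_{j+2},B_{j+3},\dots$ and $B_{j-2},B_{j-3},\dots$, which fix $L_j$, we see successively that $v_j$ is orthogonal to all $e_l$ with $l\ne j,j+1$. So $v_j\in\ker h_j$ in $E$. Both coordinates of $v_j$ are nonzero, because $\chi(v_j,v_j)=0$; hence $\chi(v_{j+1},v_j)\ne0$. Since $h_j$ and $h_{j+1}$ both vanish on this pair, they are proportional. Therefore $h_1$ has the $n-1$ independent vectors $v_j$ in its kernel.
\end{proof}

\begin{lemma}\label{l:real}
The real frames form a closed subset of $Y_u$ that is, near each of its points, a submanifold of even codimension. Two real chains with the same phases and sufficiently close Gram matrices are connected by bendings, up to an automorphism of $\chi$.
\end{lemma}

\begin{proof}
Closedness is clear. By Lemma \ref{l:chain}, it suffices to work near a real chain $x$. We may assume $u_j=\pm1$. Let $\gamma$ send a chain to its Gram matrix normalized by $T_{jj}=u_j$ and $T_{j,j+1}>0$. A chain is real iff this matrix is real. The fibres of $\gamma$ are the orbits of $\Aut\chi$, and $\ker d\gamma$ is the Lie algebra of $\Aut\chi$ modulo scalars. So $\gamma$ has constant rank. It is open onto its image, since a congruence class of matrices is a locally closed orbit. Thus, near $T:=\gamma(x)$, the image is a manifold $M$ and $\gamma$ is a submersion onto it.

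Complex conjugation in the basis $x$ acts on $Y_u$ and induces entrywise conjugation on $M$. Its fixed set $M_{\mathbb R}$ is a submanifold whose codimension is the dimension of the space of imaginary tangent vectors. The variation $\dot e_i=\sum A_{ij}e_j$ gives $\dot T=AT+T\overline A^{\,t}$. Let $\mathfrak n$ be the space of real matrices supported on the positions $(i,j)$ with $j\geqslant i+2$. The imaginary tangent vectors are $i\,\partial P$, where
$$\partial P:=PT-TP^t,\qquad P\in\mathcal P:=\{P\text{ real}\mid\partial P\in\mathfrak n\}.$$

Put $\omega(P,P'):=\tr(P\,\partial P'\,T^{-1})$ on $\mathcal P$. The matrix $\partial P\,T^{-1}=P-TP^tT^{-1}$ lies in $\mathfrak n$, and the trace of its square equals $2\omega(P,P)$. Hence $\omega$ is alternating.

The entries $P_{ij}$ with $i\geqslant j+2$ are arbitrary in $\mathcal P$. Indeed, frames are also parameterized by the flags $\mathbb Ce_j+\dots+\mathbb Ce_n$, so the $A_{ij}$ with $i>j$ are free in a variation of frames. Among these entries, an infinitesimal move in $L_j$ affects only $A_{j+1,j}$. It changes $u_1\ldots u_j$ at will and keeps the other partial products. So we can restore the phases by such moves, normalize, and take for $P$ the entrywise imaginary part of $A$. It follows that $\ker\omega=\ker\partial$. Therefore $\dim\partial\mathcal P$ is even.

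Finally, the frames fixed by conjugation form, near $x$, an open piece of the real flag manifold, and $\gamma$ submerses it onto a neighbourhood of $T$ in $M_{\mathbb R}$. On this piece, the field of $B_j$ is nonzero and tangent to the real projective lines along which only $E_j$ varies. Simple root vectors generate the strictly triangular Lie algebra, so the brackets of these fields span the tangent space. This proves the last assertion.
\end{proof}

\begin{thm}\label{t:main}
Let $F=R_{\alpha_n}^{p_n}\ldots R_{\alpha_1}^{p_1}=R_{\alpha_n}^{q_n}\ldots R_{\alpha_1}^{q_1}$ be spanning decompositions with nonorthogonal neighbouring centres and with $\sigma p_j=\sigma q_j$ for all $j$. Assume that the first is not real. They are connected by finitely many bendings, up to conjugation by an isometry commuting with $F$, iff the second is not real and the indices are equal. If $n\geqslant m+2$, no conjugation is needed.
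\end{thm}

\begin{proof}
Bendings and conjugation preserve the index and realness. Conversely, by Lemma \ref{l:index}, the decompositions are nonreal chains in the same $Y_u$.

Suppose that some $\real(c\chi)=|\ell|^2$ has rank $1$. In a chain, all $\ell(e_j)\ne0$. Normalizing $\ell(e_j)=1$, we get $cT_{ij}=2$ for $i<j$ and $\real(cT_{jj})=1$. So $T$ is determined by $u$, and the decompositions are conjugate. The kernels of $\real(c\chi)$ and $\real\chi$ intersect trivially and have dimensions $n-1$ and $n-m$. Hence this case requires $n\leqslant m+1$.

Otherwise, every nonreal frame in $Y_u$ has an open orbit, by Lemma \ref{l:chain} and Proposition \ref{p:flexible}. By Theorem \ref{t:connected}, $Y_u$ is connected. The points where the real locus has codimension $0$ form an open and closed proper subset, so there are none. By Lemma \ref{l:real}, the real locus has codimension at least $2$. Its complement is thus connected and is a single orbit.
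\end{proof}

\begin{cor}\label{c:ranktwo}
Suppose that a chain has a real Gram matrix for $c\chi$ and that $\imag(c\chi)$ has rank $2$. Then all chains with its phases are connected by bendings, up to an automorphism of $\chi$.
\end{cor}

\begin{proof}
The vectors of any frame with these phases are isotropic for $k:=\imag(c\chi)$. In a Hermitian plane, isotropic vectors can be scaled so that all their products are imaginary. Since $cT_{ij}=2ik(e_i,e_j)$ for $i<j$, all of $Y_u$ is real. By Lemmas \ref{l:chain} and \ref{l:real}, the classes in question are open in the connected manifold $Y_u$.
\end{proof}

The corollary applies to every real chain of length $3$. Together with Theorem \ref{t:main}, it removes the loxodromic hypothesis from \cite[Corollary 5.11]{FG}.

\section{Classifying $n$-gons}\label{s:ngons}

Assume $m_+,m_-\geqslant1$. An {\it $n$-gon\/} is a relation $R_{\alpha_n}^{p_n}\ldots R_{\alpha_1}^{p_1}=\delta$, where $\delta^m=1$ and $\delta\ne\prod\alpha_j$, in which cyclically neighbouring centres are distinct and nonorthogonal. In \cite{FG}, the signature is $(2,1)$ and at most one centre is positive. One may also bend the pair $p_n,p_1$. A cyclic relabelling is a composition of changes of orientation, so this bending too preserves the index and realness.

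Here $f$ is the scalar $\lambda:=\delta/\prod\alpha_j\ne1$. By \eqref{e:wall}, an $n$-gon is spanning and there is an orthogonal splitting
\begin{equation}\label{e:split}
E=\iota V\oplus K,\qquad\chi(\iota x,\iota y)=(1-\overline\lambda)\langle x,y\rangle.
\end{equation}
Since $\chi$ has a chain, it is not a multiple of a Hermitian form; so $n>m$.

\begin{rmk}\label{r:generic}
The $n$-gons are open and dense in the orbit of any linked decomposition of $\delta$. By analyticity, it suffices to find one. Apply Lemma \ref{l:chain}, and separate equal neighbours by slightly bending the end of a run of equal centres with the adjacent different centre.

Moreover, two $n$-gons $x,y$ in one orbit are connected by bendings through $n$-gons. Indeed, apply the bendings leading from $x$ to $y$ to a generic point of the orbit near $x$, and correct both ends by small bendings.
\end{rmk}

Write $\lambda=e^{2\pi it}$ and $\lambda_j=e^{2\pi it_j}$ with $t,t_j\in(0,1)$. The number $N:=\sum t_j-mt$ is an integer. Let $\sigma_j:=\sigma p_j$, let $\nu$ be the number of negative centres, and let $s_j$ be the fractional part of $t-t_j$. Exponents inside tuples denote repetition.

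\begin{prop}\label{p:indices}
Let $n>m$. An $n$-gon of index $b$ with given parameters, signs, and $\delta$ exists iff one of the following holds:

$\bullet$ $0<b<n-m$ and $b\equiv N+\nu+m_-\pmod2$;

$\bullet$ $b=0$, all $\sigma_j(t-t_j)>0$, and $(s_1,\dots,s_n)\prec(1^{m_-},t^{n-m},0^{m_+})$;

$\bullet$ $b=n-m$, all $\sigma_j(t-t_j)<0$, and $(s_1,\dots,s_n)\prec(1^{m_+},t^{n-m},0^{m_-})$.
\end{prop}

\begin{proof}
For each $0\leqslant b\leqslant n-m$, formula \eqref{e:split} and $\pi\iota=1-\lambda$ define a triple with
$$\chi/i\simeq e^{-\pi it}\diag\big(1^{m_+},(-1)^{m_-}\big)\oplus\diag\big(1^{n-m-b},(-1)^b\big).$$
By \eqref{e:phases} and Remark \ref{r:generic}, we need a linked frame of $\chi/i$ with phases $\sigma_je^{-\pi it_j}$. For $0<b<n-m$ the form is indefinite, and the congruence is the condition in Theorem \ref{t:connected}(ii). For $b=0$ the form $-e^{\pi it}\chi$ is accretive, and for $b=n-m$ so is $e^{\pi it}\chi$. Their angles are obtained from the listed tuples by $s\mapsto\pi s-\pi/2$, and Theorem \ref{t:connected}(i) applies.
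\end{proof}

\begin{thm}\label{t:ngons}
Let $V$ have signature $(2,1)$. Fix $n$, the parameters, the signs, and $\delta$.

{\rm(i)} If $n\leqslant5$, any two $n$-gons are connected by finitely many bendings, up to conjugation.

{\rm(ii)} If $n\geqslant6$, the nonreal $n$-gons form exactly one bending class for each index listed in Proposition~\ref{p:indices}.

{\rm(iii)} Assume that at most one sign is positive. Real $n$-gons exist iff all signs are negative and either

$\bullet$ $n\geqslant5$ is odd and $\lambda_1=\dots=\lambda_n=\lambda=-1$, or

$\bullet$ $n=6$, $\lambda_1=\dots=\lambda_6$, and $\lambda=\lambda_1^2$.

\noindent Up to conjugation, they form $(n-3)/2$ bending classes in the first case and two in the second.
\end{thm}

\begin{proof}
For a real $n$-gon, the cosquare of $(1-\lambda_1)\chi$ is a real matrix. By \eqref{e:split}, its eigenvalues are $\lambda\overline\lambda_1$ on $\iota V$ and $\overline\lambda_1$ on $K$. They are distinct, with multiplicities $3$ and $n-3$. If both are real, then $\lambda_1=\lambda=-1$, and $n$ is odd because $\lambda^3=\lambda_1^n$. We call this type I. Otherwise they are conjugate, so $n=6$ and $\lambda=\lambda_1^2$. We call this type II.

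\smallskip
(i) For $n\leqslant5$, Proposition \ref{p:indices} allows at most one index: the parity of $b$ is fixed by $\det\chi$, and the sign conditions for $b=0$ and $b=n-3$ exclude each other. If neither $n$-gon is real, apply Theorem \ref{t:main}. A real one is a pentagon of type I. Then $\imag\chi$ has rank $2$ and Corollary \ref{c:ranktwo} applies.

\smallskip
(ii) By Theorem \ref{t:main}, it remains to see that a nonempty $Y_u$ is not entirely real. The manifold $M$ from the proof of Lemma \ref{l:real} has dimension $(n-1)^2-\big(9+(n-3)^2-1\big)=4n-16$. The group of real automorphisms of $\chi$ is $\mathrm O(2,1)\times\mathrm{Sp}_{n-3}(\mathbb R)$ in type I and $\mathrm U(2,1)$ in type II. Subtracting its dimension from $\binom n2$, we get $\dim M_{\mathbb R}=2n-6$ in both types. This is less than $4n-16$.

\smallskip
(iii) By Lemmas \ref{l:index} and \ref{l:real} and Remark \ref{r:generic}, the classes of real $n$-gons with negative centres are the connected components of the space of real relations with negative centres, taken modulo conjugation and with equal neighbours allowed.

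{\it Type I.} The centres lie in a real form of $V$. The involution $-r_j$ acts on the corresponding real hyperbolic plane as a half-turn if $p_j$ is negative, and as a reflection if $p_j$ is positive. So the number of positive centres is even, hence zero. We are thus counting the components of the space of relations between $n$ half-turns of the disc, modulo all isometries.

This count is classical \cite{JN}. It also follows from Theorem \ref{t:components} and Proposition \ref{p:indices} in signature $(1,1)$, with $t_j=\frac12$ and $t\in\{\frac14,\frac34\}$. Each index $1\leqslant b\leqslant n-3$ occurs for exactly one $t$, and the two extreme indices violate the equality of sums. Reversing the orientation conjugates $T$ and replaces $b$ by $n-2-b$. This leaves $(n-3)/2$ classes.

{\it Type II.} Take representatives with $\langle p_j,p_j\rangle=\sigma_j$ such that $P:=-(1-\lambda_1)T$ is real. The cosquare has no real eigenvalues, so $\det(P-sP^t)\ne0$ for real $s$. At $s=1$, this determinant is positive. Hence $\det P>0$, the number of positive centres is even, and all centres are negative.

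Put $\kappa:=\cot\pi t_1\ne0$ and $G_P:=(1+i\kappa)P+(1-i\kappa)P^t$. The Gram matrix of the centres is $-G_P/2$. Conversely, let $P$ be real upper unitriangular with $G_P$ of rank $3$ and signature $(1,2)$. It defines a spanning decomposition whose space $K$ is a $3$-dimensional eigenspace of the cosquare of $P$, with eigenvalue $\overline\lambda_1$. The conjugate space has eigenvalue $\lambda_1$, so $f=\lambda_1^2$ by \eqref{e:wall}. We must therefore count the components of the set of such $P$, modulo sign changes of the basis vectors.

Write $P=\left[\begin{smallmatrix}A&B\\0&C\end{smallmatrix}\right]$ in blocks of size $3$. For negative points, $\real\big(\langle p_1,p_2\rangle\langle p_2,p_3\rangle\langle p_3,p_1\rangle\big)<0$. So we can make the entries above the diagonal in $A$ and in $C$ positive, and then $B$ is defined up to sign. If $x,y,z$ are these entries of $A$, put
$$\Delta(A):=x^2+y^2+z^2-xyz,\qquad\Delta_0:=4/(1+\kappa^2)<4.$$
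Then $x^2,y^2,z^2\geqslant\Delta_0$ and $\det G_A=2(1+\kappa^2)\big(\Delta_0-\Delta(A)\big)\geqslant0$.

Consider first the hexagons with independent $p_1,p_2,p_3$, that is, with $\Delta(A)<\Delta_0$. Since $x\leqslant2$ implies $\Delta(A)\geqslant x^2$, the matrices $A$ that correspond to independent negative triples form the set
$$\mathcal M:=\{x,y,z>2,\ \Delta<\Delta_0\}.$$
For fixed $\Delta<\Delta_0$ and $x>2$, the point $(y,z)$ runs over a full branch of a hyperbola. So $\mathcal M\simeq(-\infty,\Delta_0)\times\mathbb R^2$, with first coordinate $\Delta$. The rank condition reads
\begin{equation}\label{e:glue}
G_C=B^tG'B,\qquad G':=(1+\kappa^2)G_A^{-1}.
\end{equation}
A real vector killed by $B$ would be killed by $C\pm C^t$, hence by $C$. So $B$ is invertible and $C\in\mathcal M$. We normalize $\det B>0$.

Let $G$ be one of $G_A,G_C,G'$, and write $G=s+ia$ with $s,a$ real. For $G_A$, we have $\det s=8-2\Delta(A)>0$. The real part of $G^{-1}$ is $G^{-1}s\overline G{}^{-1}$, so the ratio $\det G/\det s$ is the same for $G_A$ and $G'$. In all three cases, $\det(s+i\tau a)$ is affine in $\tau^2$ and hence positive for $0\leqslant\tau\leqslant1$. So $s$ has signature $(1,2)$. Write $a$ as the contraction of the volume form of $s$ with a vector $w\ne0$. Then $s(w,w)=1-\det G/\det s$, which equals
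$$\kappa^2\Delta/(4-\Delta),$$
with $\Delta=\Delta(A)$ for $G'$ and $\Delta=\Delta(C)$ for $G_C$. Equation \eqref{e:glue} says that $B$ is an orientation-preserving isometry between two Lorentz spaces that matches their vectors $w$. Such a $B$ exists iff $\Delta(A)=\Delta(C)$.

These pairs $(A,C)$ form a space $(-\infty,\Delta_0)\times\mathbb R^4$, and the solutions of \eqref{e:glue} project openly onto it. Choose time orientations of both Lorentz spaces continuously over this base. The solutions split into two open parts, according as $B$ preserves or reverses time orientation. For $\Delta<0$, the vector $w$ is spacelike and each part has a nonempty connected fibre. Over the connected set $\Delta\geqslant0$, the vector $w$ is timelike or null; only one part is present, always the same, and its fibres are connected. So both parts are connected, and one of them lies entirely over $\Delta<0$.

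The remaining hexagons have $\Delta(A)=\Delta_0>0$. They are limits of the previous ones. Indeed, make neighbours distinct and let $p_l$ be the first centre outside the line through $p_1,p_2$. If $l>3$, a small bending of $p_{l-1},p_l$ lowers $l$. These hexagons can only adhere to the part that meets $\Delta>0$. Hence there are exactly two components.
\end{proof}

\begin{cor}\label{c:counter}
For every $n\geqslant6$, there are nonreal $n$-gons in the complex hyperbolic plane, with negative centres and with the same parameters and $\delta$, that cannot be connected by bendings and conjugation.
\end{cor}

\begin{proof}
Let $0<t<\frac13$. Choose $s_j\in(t,1)$, close to each other but not all equal, with sum $1+(n-3)t$. Put $t_j:=1+t-s_j$, $\alpha_j:=e^{-2\pi it_j/3}$, and $\delta:=e^{2\pi it}\prod\alpha_j$. Then $N=n-1$ and $\delta^3=1$. By Proposition \ref{p:indices}, both $b=0$ and $b=2$ occur.
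\end{proof}

We finish with $f$-bendings. Following \cite{FG}, write $\alpha\sim\beta$ if the two parameters lie in the same component of the unit circle minus the cube roots of unity. An $f$-bending is a particular relation \eqref{e:four} that keeps the signs and the components of the parameters. Conversely, by \cite[Theorem 6.11]{FG}, every such relation between pairs of nonorthogonal points spanning a hyperbolic line follows from bendings and $f$-bendings.

\begin{thm}\label{t:fbend}
Consider two $n$-gons in the complex hyperbolic plane with the same $\delta$ and with at most one positive centre each. They are connected by finitely many bendings and $f$-bendings, up to conjugation, iff they have the same signs, the same components of parameters, the same sum $\sum t_j$, and the same index.
\end{thm}

\begin{proof}
An $f$-bending is a move, so it keeps the index. It changes $t_j+t_{j+1}$ by an element of $3\mathbb Z\cap(-2,2)$, so it keeps $\sum t_j$.

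Conversely, the given data determine $\prod\alpha_j$, hence $t$. By Proposition \ref{p:indices}, the tuples $(t_j)$ realized by $n$-gons with these data form a convex open subset $\Theta$ of a hyperplane in $\mathbb R^n$, where $n\geqslant4$. Small moves in $L_1,\dots,L_{n-1}$ lead from any $n$-gon to every nearby point of $\Theta$, and they follow from bendings and $f$-bendings. Remove from $\Theta$ the tuple with equal entries. What remains is connected, and over each of its points there is a single bending class up to conjugation, by Theorem \ref{t:main}.
\end{proof}

\begin{rmk}
The sum $\sum t_j$ cannot be replaced by $\prod\alpha_j$, even for pentagons. For $n=5$, the numbers chosen in the proof of Corollary \ref{c:counter} give a pentagon of index $0$ with $\sum t_j=4+3t$. Any $t'_j\in(0,1)$ with sum $1+3t$ give a pentagon of index $1$ with negative centres and parameters $e^{-2\pi it'_j/3}$. The two have the same $\delta$, components, and product of parameters. So the loxodromic hypothesis in \cite[Theorem 7.5]{FG} cannot be omitted.
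\end{rmk}

\end{document}
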